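\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\title{On termination of log MMP for lc pairs with big strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\Ex}{\mathrm{Ex}}

\begin{document}

\begin{abstract}
Let $(X,B)$ be a projective lc pair, not necessarily $\Q$-factorial, and let $A$ be a nef and log big $\Q$-divisor. We prove that every $(K_X+B+A)$-MMP terminates and that only finitely many models occur in all of them. This follows from a criterion which is checked separately on each lc center. We also show that log bigness alone does not give finiteness, and that termination for log big pairs is equivalent to termination for all lc pairs of log general type.
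\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\mathbb{C}$.

\medskip
\noindent\textbf{Termination without scaling.}
A \emph{stratum} of an lc pair $(X,B)$ is $X$ itself or an lc center. An $\R$-Cartier divisor is \emph{log big} if it is big on the normalization of every stratum. Hashizume and Hu \cite{hh} constructed good minimal models or Mori fiber spaces for lc pairs whose boundary contains an ample divisor. Under an inductive hypothesis they did the same for log big divisors. They also constructed terminating non-$\Q$-factorial MMP with scaling, and raised the problem of whether the choice of the steps matters. We study that problem for MMP with no scaling at all.

A divisor is \emph{NQC} if it is a non-negative $\R$-linear combination of nef Cartier divisors. Our main result is the following.

\begin{thm}\label{thm-main}
Let $(X,B)$ be a projective lc pair, let $A$ be an NQC divisor on $X$, possibly zero, and put $D=K_X+B+A$. Suppose that each positive-dimensional stratum $V$ of $(X,B)$, with a resolution $\widetilde V$, satisfies at least one of the following conditions.
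\begin{itemize}
\item[(a)] $K_{\widetilde V}+sA|_{\widetilde V}$ is big for some $s\geq0$.
\item[(b)] $(-D+sA)|_{\widetilde V}$ is big for some $s\geq0$.
\item[(c)] $D$ is big along $V$ in the sense of Definition \ref{def-along}.
\end{itemize}
Then every $D$-MMP terminates. Moreover, there are only finitely many sequences of steps of a $D$-MMP starting from $X$. In particular, their lengths are bounded, and they produce only finitely many marked minimal models and marked Mori fiber spaces.
\end{thm}

The condition may vary from stratum to stratum. Condition (c) is a form of positivity of the restricted volume of $D$ along $V$ which allows $V$ to lie in the augmented base locus of $D$. If $A\geq0$ and $(X,B+A)$ is lc, then a $D$-MMP is an ordinary log MMP of that pair. We record three consequences.

\begin{thm}\label{thm-logbig}
Let $(X,B)$ be a projective lc pair and $A$ a nef and log big $\Q$-divisor. Then the conclusions of Theorem \ref{thm-main} hold for $K_X+B+A$.
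\end{thm}

\begin{thm}\label{thm-one}
Let $(X,\Delta)$ be a projective lc pair. Suppose that either
\begin{itemize}
\item every positive-dimensional stratum is a variety of general type, or
\item some $(K_X+\Delta)$-MMP ends with a pair whose log canonical divisor is nef and log big, and none of its steps has an lc center in its exceptional locus.
\end{itemize}
Then the conclusions of Theorem \ref{thm-main} hold for $K_X+\Delta$.
\end{thm}

\begin{thm}\label{thm-fano}
Let $(X,B)$ be a projective lc pair such that $-(K_X+B)$ is a nef and log big $\Q$-divisor. Let $G\geq0$ be an $\R$-Cartier divisor whose support contains no lc center. Then the conclusions of Theorem \ref{thm-main} hold for the $G$-MMP.
\end{thm}

\noindent\textbf{Log big pairs.}
One may ask whether nefness can be dropped from Theorem \ref{thm-logbig}, and whether (c) can be replaced by the bigness of $D|_{\widetilde V}$. For finiteness, neither is possible.

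\begin{thm}\label{thm-sharp}
\begin{enumerate}
\item There is a log smooth projective plt threefold $(X,S+A)$ with $\lfloor S+A\rfloor=S$ and $A\geq 0$ such that $A$ and $K_X+S+A$ are both log big, and infinitely many marked models are obtained by two steps of a $(K_X+S+A)$-MMP.
\item Fix $n\geq3$. Suppose that every MMP terminates for all $n$-dimensional log smooth projective lc pairs with log big log canonical divisor. Then every MMP terminates for all $n$-dimensional projective lc pairs with big log canonical divisor.
\end{enumerate}
\end{thm}

We compare these results with earlier work. Log abundance has been announced in \cite{openai}, and lower semicontinuity of minimal log discrepancies in \cite{landi}. By \cite{shokurov}, termination of flips would then follow from the ACC for minimal log discrepancies, which is open. We do not prove the general termination conjecture, nor its case of all lc pairs of log general type. Our theorems are partial results in that direction, and they use neither \cite{openai} nor \cite{landi}.

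Building on \cite{hqz}, Hashizume \cite{has} proved termination and finiteness for klt pairs with big boundary or big log canonical divisor. His theorem is the deep input of this paper. Lc pairs with an ample divisor in the boundary are treated in \cite{ample}. A nef and log big divisor may have lc centers in its augmented base locus (Remark \ref{rem-example}), so the usual perturbation to the ample case is not available.

The induction in our proof is special termination \cite{fujino-sp}, in the form for lc centers and generalized pairs developed by Moraga \cite{moraga} and Han--Li \cite{hanli}. What we add is that (a), (b) and (c) persist along an arbitrary MMP, and that each of them turns the induced MMP on a stratum into that of a klt pair with big boundary. The construction for Theorem \ref{thm-sharp} is in the spirit of \cite[Example 5.2]{birkarhu}.

\medskip
\noindent\textbf{Contents of the paper.}
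Section \ref{sec2} contains definitions and quoted results. In Section \ref{sec3} we study adjunction to a stratum along an MMP. In Section \ref{sec4} we prove Theorems \ref{thm-main}--\ref{thm-fano}, and in Section \ref{sec5} we prove Theorem \ref{thm-sharp}.

\section{Preliminaries}\label{sec2}

\subsection{Notations and definitions}

We follow \cite{km} for pairs and \cite{bz} for generalized pairs. Boundaries are $\R$-divisors. For a morphism $V\to X$ and an $\R$-Cartier divisor $L$ on $X$, we write $L|_V$ for the pullback and $\overline L$ for the b-divisor defined by $L$.

A generalized pair is written $(X,B+\mathbf M)$, where $\mathbf M$ is a b-nef b-divisor with trace $M_X$ on $X$. A generalized lc pair has a $\Q$-factorial generalized dlt model $(U,\Gamma+\mathbf M)$, see \cite{hanli}. For such a model, $(U,\Gamma-\epsilon\lfloor\Gamma\rfloor+\mathbf M)$ is generalized klt for $0<\epsilon\leq1$. A generalized lc pair also has a $\Q$-factorial crepant generalized lc model on which a prescribed lc place is a divisor \cite[Lemma 4.5]{bz}.

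\begin{defn}\label{def-along}
Let $X$ be a normal projective variety, $V\subset X$ a subvariety and $D$ an $\R$-Cartier divisor. We say that $D$ is \emph{big along} $V$ if there is $\delta>0$ with the following property. For every ample $\R$-divisor $H$, there are a birational morphism $\mu\colon W\to X$ from a normal projective variety, which is an isomorphism over the generic point of $V$, and a decomposition
\[
\mu^*(D+H)\sim_\R P+G .
\]
Here $P$ is nef, $G\geq0$ does not contain the strict transform $V_W$ of $V$, and $(P^{\dim V}\cdot V_W)\geq\delta$.
\end{defn}

\subsection{Steps of MMP}\label{subsec-steps}

Let $(X,B)$ be a projective lc pair, $A$ an NQC divisor and $D=K_X+B+A$. A sequence of steps of a $D$-MMP consists of $X_0=X$ and diagrams of normal projective varieties
\[
X_i\xrightarrow{\ f_i\ }Z_i\xleftarrow{\ g_i\ }X_{i+1}.
\]
Here $f_i$ is the birational contraction of a $D_i$-negative extremal ray, $g_i$ is small, and $D_{i+1}$ is $\R$-Cartier and $g_i$-ample. A subscript $i$ denotes the birational transform on $X_i$.

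\begin{rem}\label{rem-steps}
Let $H$ be ample on $X$. Then $H_i$ is $\R$-Cartier, and $X\dashrightarrow X_i$ is a $(D+\epsilon H)$-MMP for all small $\epsilon>0$.

Indeed, assume this for $i$. Since $A+\epsilon H$ is ample, $D+\epsilon H$ is $\R$-linearly equivalent to the log canonical divisor of an lc pair, and hence so is $D_i+\epsilon H_i$. A given $D_i$-negative extremal ray is $(D_i+\epsilon H_i)$-negative for small $\epsilon$. Thus the ordinary theory \cite[4.9]{fujino-book} applies to it. The ray is spanned by a curve and can be contracted. If the contraction is birational, the next model exists, and $\R$-Cartier divisors stay $\R$-Cartier on it \cite[Remark 6.1]{hh}. Since $D_i$ and $D_i+\epsilon H_i$ are proportional over $Z_i$, this model is $X_{i+1}$. In particular, a step is determined by its ray.
\end{rem}

Put $\Sigma_i=f_i(\Ex(f_i))$. Then $\Ex(f_i)=f_i^{-1}(\Sigma_i)$, and both $f_i$ and $g_i$ are isomorphisms over $Z_i\setminus\Sigma_i$. On the normalized graph of $X_i\dashrightarrow X_{i+1}$, with projections $p$ and $q$, put
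\[
E_i=p^*D_i-q^*D_{i+1}.
\]
This divisor is exceptional over $Z_i$. Moreover $-E_i$ is nef over $Z_i$, and it is numerically non-trivial on the fiber over each point of $\Sigma_i$. The negativity lemma \cite[Lemma 3.39]{km} gives
\begin{equation}\label{eq-support}
E_i\geq0,\quad\text{and the support of $E_i$ is the inverse image of $\Sigma_i$.}
\end{equation}
Hence $(X_i,B_i+\overline A)$ is a generalized lc pair.

We say that a stratum $V$ of $(X,B)$ \emph{survives} to $X_i$ if its successive transforms $V_j$ are not contained in $\Ex(f_j)$ for $j<i$. By \eqref{eq-support}, the strata of $(X_i,B_i+\overline A)$ are exactly the transforms $V_i$ of the surviving strata.

\subsection{Quoted results}

\begin{thm}[{\cite[Theorem 1.1]{has}}]\label{thm-has}
Let $(U,\Xi)$ be a projective klt pair with $\Xi$ big. Then every $(K_U+\Xi)$-MMP terminates.
\end{thm}

Such a pair has only finitely many $(K_U+\Xi)$-negative extremal rays. This follows from the cone theorem, since up to $\R$-linear equivalence we may assume that $\Xi$ contains an ample divisor.

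Let $h\colon F\to V$ be a contraction of normal projective varieties, and let $(F,B_F)$ be a sub-lc pair with $K_F+B_F\sim_\R h^*L$. The \emph{discriminant} $\mathbf B$ is the b-divisor with coefficient $1-t_P$ at a prime divisor $P$ over $V$. Here $t_P$ is the lc threshold of the pullback of $P$ over its generic point, computed on a crepant model of $(F,B_F)$.

\begin{thm}[{\cite{fh}; for $\Q$-divisors, \cite{ambro} and \cite{fg}}]\label{thm-cbf}
In this setting, if $B_F\geq0$, then the moduli b-divisor $\mathbf N=\overline L-\mathbf K-\mathbf B$ is b-nef.
\end{thm}

\begin{thm}[{\cite[Proposition 4.9 and Theorem 1.5]{bz}}]\label{thm-bz}
Fix $n$ and a DCC set $\Lambda\subset\R_{\geq0}$. Consider generalized lc pairs of dimension $n$ whose boundary coefficients lie in $\Lambda$ and whose nef part is a combination of nef Cartier b-divisors with coefficients in $\Lambda$.
\begin{enumerate}
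\item Adjunction to the normalization of a boundary component of coefficient one gives a generalized lc pair whose boundary coefficients lie in a DCC set depending only on $n$ and $\Lambda$.
\item The generalized lc thresholds of effective Cartier divisors lie in an ACC set depending only on $n$ and $\Lambda$.
\end{enumerate}
\end{thm}

\section{Strata along a log MMP}\label{sec3}

We keep the notation of Subsection \ref{subsec-steps} and fix a positive-dimensional stratum $V$. If $V$ survives to $X_{i+1}$, then $E_i$ restricts to an effective $\R$-Cartier divisor on the strict transform of $V_i$ in the graph. We denote by $\mathbf E_i$ the b-divisor that it defines on $\mathbb C(V)$, or on any finite extension of this field.

\begin{lem}\label{lem-adj}
There are a finite extension $k$ of $\mathbb C(V)$, a b-nef b-divisor $\mathbf N$ on $k$, and a DCC set $I\subset[0,1]$ with the following property. Let $\mathbf A$ be the b-divisor on $k$ defined by $A|_V$, and put $\mathbf M=\mathbf N+\mathbf A$. Whenever $V$ survives to $X_i$, the normalization $Y_i$ of $V_i$ in $k$ carries a generalized lc pair $(Y_i,\Delta_i+\mathbf M)$ such that
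\begin{enumerate}
\item $L_i:=K_{Y_i}+\Delta_i+M_{Y_i}\sim_\R D_i|_{Y_i}$,
\item $\overline{L_i}-\overline{L_{i+1}}=\mathbf E_i$ if $V$ survives to $X_{i+1}$,
\item the coefficients of $\Delta_i$ belong to $I$, and
\item the pair is generalized klt outside $C_i$, where $C_i\subset Y_i$ is the inverse image of the union of the strata properly contained in $V_i$.
\end{enumerate}
\end{lem}

\begin{proof}
If $V=X$, take $Y_i=X_i$, $\Delta_i=B_i$ and $\mathbf N=0$. So assume that $V$ is an lc center.

Fix an lc place $F$ with center $V$, and let $k$ be the algebraic closure of $\mathbb C(V)$ in $\mathbb C(F)$. Extract $F$ on a crepant lc model of $(X,B)$ and apply adjunction to its normalization. We obtain an lc pair with a contraction to $Y_0$, whose log canonical divisor is the pullback of $(K_X+B)|_{Y_0}$. Let $\mathbf B^0$ and $\mathbf N$ be its discriminant and moduli b-divisors. By Theorem \ref{thm-cbf}, $\mathbf N$ is b-nef. Put
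\[
\mathbf B^i=\mathbf B^0-\sum_{j<i}\mathbf E_j ,
\]
and let $\Delta_i$ be the trace of $\mathbf B^i$ on $Y_i$. Then $\mathbf K+\mathbf B^i+\mathbf M\sim_\R\overline{D_i|_{Y_i}}$. This gives (1) and (2).

Let $W$ be a sufficiently high log resolution which dominates $X_0,\dots,X_i$ and on which $F$ is a divisor $F_W$. Write the pullback of $D_j$ as $K_W+B_W^j+A|_W$, and put $B_F^j=(B_W^j-F_W)|_{F_W}$. Then $B_F^j-B_F^{j+1}$ is the pullback of $\mathbf E_j$. Subtracting the pullback of a divisor from the boundary subtracts that divisor from the discriminant. Therefore $\mathbf B^i$ is the discriminant of the sub-lc pair $(F_W,B_F^i)$ over $Y_i$. In particular, its coefficients are at most one.

Suppose that $P$ has coefficient one in $\mathbf B^i$. Then the center of $P$ on $Y_i$ is the image of an lc center of $(F_W,B_F^i)$. The latter is also an lc center of the log smooth sub-pair $(W,B_W^i)$. So the center of $P$ maps onto a stratum properly contained in $V_i$. This gives (4).

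Finally, extract $F$ on a crepant generalized lc model of $(X_i,B_i+\overline A)$, and let $h\colon F'\to Y_i$ be the morphism from its normalization. By Theorem \ref{thm-bz} (1), $F'$ carries a generalized lc pair with coefficients in a DCC set independent of $i$. Its nef part is the restriction of $\overline A$, and its crepant sub-boundary on $F_W$ is $B_F^i$. A prime divisor $P$ on $Y_i$ is Cartier at its generic point, and $t_P$ is the generalized lc threshold of $h^*P$ over a small neighborhood of that point. We have $t_P\leq1$ because the boundary on $F'$ is effective. By Theorem \ref{thm-bz} (2), the numbers $t_P$ lie in an ACC set independent of $i$. Hence $\Delta_i\geq0$ and (3) holds.
\end{proof}

The next lemma is the only place where (a), (b) and (c) are used.

\begin{lem}\label{lem-big}
Suppose that $V$ satisfies one of {\rm(a), (b), (c)} and survives to $X_i$. Let $(U,\Gamma+\mathbf M)$ be a $\Q$-factorial generalized dlt model of $(Y_i,\Delta_i+\mathbf M)$. Put $L_U=L_i|_U$ and $\Theta=\lfloor\Gamma\rfloor$. Then $\Theta$ maps into $C_i$, and there are $\epsilon,\lambda>0$ and a klt pair $(U,\Xi)$ with $\Xi$ big such that
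\[
K_U+\Xi\sim_\R\lambda(L_U-\epsilon\Theta).
\]
\end{lem}

\begin{proof}
The first assertion is Lemma \ref{lem-adj} (4). Let $A_U$ and $N_U$ be the traces of $\mathbf A$ and $\mathbf N$ on $U$. Both are pseudo-effective. We claim that
\begin{equation}\label{eq-big}
cL_U+sA_U\text{ is big for some }c\in\{1,-1\}\text{ and }s\geq0.
\end{equation}
Let $\widetilde U$ be a smooth projective model of $k$ dominating $U$, $\widetilde V$ and $Y_0,\dots,Y_i$.

In case (a), the divisor $K_{\widetilde U}+sA|_{\widetilde U}$ is big by the ramification formula. So is its pushforward $K_U+sA_U$. Since $L_U=K_U+\Gamma+N_U+A_U$, we get \eqref{eq-big} with $c=1$.

In case (b), Lemma \ref{lem-adj} (2) gives $-L_i|_{\widetilde U}\geq-L_0|_{\widetilde U}$. Hence $-L_i|_{\widetilde U}+sA|_{\widetilde U}$ is big. Pushing it forward, we get \eqref{eq-big} with $c=-1$.

In case (c), fix an ample divisor $H$ on $X$. For $\eta>0$, take $\mu\colon W\to X$ and $\mu^*(D+\eta H)\sim_\R P+G$ as in Definition \ref{def-along}. Since $V$ survives, we may assume that there is a morphism $q\colon W\to X_i$ which is an isomorphism at the generic point of $V_W$. By Remark \ref{rem-steps}, we can define
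\[
G'=G+q^*(D_i+\eta H_i)-\mu^*(D+\eta H).
\]
Then $G'-G$ is $q$-exceptional and $-G'$ is $q$-nef. So $G'\geq0$ by the negativity lemma, and $G'$ does not contain $V_W$. We have $q^*(D_i+\eta H_i)\sim_\R P+G'$. Thus the volume of $(D_i+\eta H_i)|_{V_i}$ is at least $\delta$. Letting $\eta\to0$, we see that $D_i|_{V_i}$ is big. This gives \eqref{eq-big} with $c=1$ and $s=0$.

Choose $\epsilon>0$ so small that \eqref{eq-big} still holds for $L'=L_U-\epsilon\Theta$. Write $cL'+sA_U\sim_\R H'+G''$ with $H'$ ample and $G''\geq0$. For $\tau>0$ we have
\[
(1+\tau c)L'\sim_\R K_U+(\Gamma-\epsilon\Theta+\tau G'')+N_U+(1-\tau s)A_U+\tau H'.
\]
Take $\tau$ small. Then $\lambda=1+\tau c$ is positive, $\mathbf M'=\mathbf N+(1-\tau s)\mathbf A$ is b-nef, and $(U,\Gamma-\epsilon\Theta+\tau G''+\mathbf M')$ is generalized klt.

On a log resolution on which $\mathbf M'$ descends, the sum of $\mathbf M'$ and the pullback of $\tau H'$ is nef and big. It is therefore $\R$-linearly equivalent to an effective divisor whose sum with the crepant sub-boundary is sub-klt. The pushforward $\Xi$ of this sum has the required properties.
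\end{proof}

\section{Proof of Theorem \ref{thm-main} and its consequences}\label{sec4}

\begin{prop}\label{prop-special}
Under the hypotheses of Theorem \ref{thm-main}, there is no infinite $D$-MMP.
\end{prop}

\begin{proof}
Suppose that $X_0\dashrightarrow X_1\dashrightarrow\cdots$ is infinite. We divide the proof into steps.

\begin{step}
There are finitely many strata. So there is $m$ such that every stratum which survives to $X_m$ survives to all $X_i$. For every such stratum $V$ we prove
\begin{equation*}\tag{$*$}
V_i\cap\Ex(f_i)=\emptyset\quad\text{for all }i\gg0.
\end{equation*}
For $V=X$ this is the desired contradiction.

We use induction on $\dim V$. If $\dim V=0$, then $(*)$ holds because $V$ survives. So assume $\dim V>0$. Increasing $m$, we may assume that for $i\geq m$ all strata properly contained in $V_i$ are disjoint from $\Ex(f_i)$.

We use the notation of Lemma \ref{lem-adj}. Let $T_i$ be the normalization of $f_i(V_i)$ in $k$, and let $\Sigma_i'\subset T_i$ be the inverse image of $\Sigma_i$. We have birational morphisms
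\[
Y_i\longrightarrow T_i\longleftarrow Y_{i+1},
\]
which are isomorphisms over $T_i\setminus\Sigma_i'$, and $L_{i+1}$ is ample over $T_i$. The image $C_i'$ of $C_i$ in $T_i$ is disjoint from $\Sigma_i'$. Thus $Y_i\dashrightarrow Y_{i+1}$ is an isomorphism near $C_i$ and carries $C_i$ onto $C_{i+1}$.

Let $a_i(P)$ denote the log discrepancy of a prime divisor $P$ with respect to $(Y_i,\Delta_i+\mathbf M)$. By \eqref{eq-support} and Lemma \ref{lem-adj} (2), we have $a_i(P)\leq a_{i+1}(P)$. The inequality is strict exactly when the center of $P$ on $T_i$ lies in $\Sigma_i'$. In particular, $(*)$ is equivalent to $\mathbf E_i=0$ for all $i\gg0$.
\end{step}

\begin{step}
We show that, after increasing $m$, the trace of $\mathbf E_i$ on $Y_{i+1}$ is zero for all $i\geq m$.

Let $\mathcal P$ be the set of prime divisors $P$ over $Y_m$ such that $a_m(P)<1$ and the center of $P$ is not contained in $C_m$. It is finite by Lemma \ref{lem-adj} (4) and \cite[Proposition 2.36]{km}.

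Suppose that $P\in\mathcal P$ is a divisor on $Y_i$ for infinitely many $i$. For those $i$ we have $1-a_i(P)\in I$. Since $a_i(P)$ is non-decreasing and $I$ satisfies the DCC, the sequence $a_i(P)$ is eventually constant. Hence there is $m'\geq m$ such that each $P\in\mathcal P$ either is not a divisor on any $Y_i$ with $i\geq m'$, or has constant $a_i(P)$ for $i\geq m'$.

Now let $i\geq m'$, and suppose that a prime divisor $P$ on $Y_{i+1}$ appears in $\mathbf E_i$. Then
\[
a_m(P)\leq a_i(P)<a_{i+1}(P)\leq1 .
\]
Since $P$ lies over $\Sigma_i'$, its center on $Y_m$ is not contained in $C_m$. So $P\in\mathcal P$, which contradicts the choice of $m'$. We replace $m$ by $m'$.
\end{step}

\begin{step}
Apply Lemma \ref{lem-big} to $X_m$. We obtain $U_m\to Y_m$, a divisor $\Theta_m$, and a klt pair $(U_m,\Xi_m)$ with big boundary. We construct a $(K_{U_m}+\Xi_m)$-MMP
\[
U_m\dashrightarrow U_{m+1}\dashrightarrow U_{m+2}\dashrightarrow\cdots,
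\]
in which each arrow consists of finitely many steps, possibly none. For each $i$ there will be a birational morphism $U_i\to Y_i$ such that
\begin{itemize}
\item the transform $L_{U_i}$ of $L_{U_m}$ is the pullback of $L_i$, and
\item the transform $\Theta_i$ of $\Theta_m$ maps into $C_i$.
\end{itemize}

Suppose that $U_i$ has been constructed, and run a $(K_{U_i}+\Xi_i)$-MMP over $T_i$. Since $T_i$ is projective, its steps are steps of an absolute MMP. They are birational because $U_i\to T_i$ is birational. By Theorem \ref{thm-has}, this MMP ends with a model $U_{i+1}$ on which $L_{U_{i+1}}-\epsilon\Theta_{i+1}$ is nef over $T_i$.

The open sets $T_i\setminus C_i'$ and $T_i\setminus\Sigma_i'$ cover $T_i$. Over the first one $\Theta_i$ vanishes, so the MMP is $L_{U_i}$-negative there. Over the second one, both $L_{U_i}$ and $L_{U_{i+1}}$ are pullbacks of the same divisor from the base. It follows that $L_{U_{i+1}}$ is nef over $T_i$, and that
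\[
\mathbf E_i':=\overline{L_{U_i}}-\overline{L_{U_{i+1}}}
\]
is effective and has zero trace on $U_{i+1}$. We have
\[
\overline{L_{U_{i+1}}}+\mathbf E_i'=\overline{L_i}=\overline{L_{i+1}}+\mathbf E_i .
\]
By Step 2, $\mathbf E_i$ has zero trace on $Y_{i+1}$. The negativity lemma, applied over $U_{i+1}$ and over $Y_{i+1}$, gives $\mathbf E_i'=\mathbf E_i$. Hence $\overline{L_{U_{i+1}}}=\overline{L_{i+1}}$. Since $L_{i+1}$ is ample over $T_i$, the map $U_{i+1}\dashrightarrow Y_{i+1}$ is a morphism. The divisor $\Theta_{i+1}$ lies over $C_i'$, so it maps into $C_{i+1}$. This completes the construction.

If $\mathbf E_i\neq0$, then $\mathbf E_i'\neq0$, so $U_i\dashrightarrow U_{i+1}$ contains at least one step. By Theorem \ref{thm-has}, this happens for only finitely many $i$. Therefore $(*)$ holds. \qedhere
\end{step}
\end{proof}

\begin{prop}\label{prop-rays}
Under the hypotheses of Theorem \ref{thm-main}, every model $X_i$ in a $D$-MMP has only finitely many $D_i$-negative extremal rays.
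\end{prop}

\begin{proof}
For each positive-dimensional stratum $V_i$, fix $U$, $\Theta$ and $\Xi$ as in Lemma \ref{lem-big}. Let $R$ be a $D_i$-negative extremal ray. By Remark \ref{rem-steps}, it is spanned by a curve and has a contraction. Let $V_i$ be a minimal stratum containing a curve in $R$.

Lift this curve to $U$, and write its class as a sum of classes on extremal rays of $\NE(U)$. Since $R$ is extremal, one of these rays, say $R'$, maps onto $R$. Then $L_U\cdot R'<0$.

Suppose that $\Theta\cdot R'<0$. The cone $\NE(U)$ is the sum of its $\Theta$-non-negative part and the images of the cones of the components of $\Theta$. So $R'$ lies in one of these images. Since $\Theta$ maps into $C_i$, the ray $R$ lies in the image of the cone of curves of a stratum properly contained in $V_i$. By Kleiman's criterion, the contraction of $R$ is not finite on that stratum. This contradicts the minimality of $V_i$.

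Thus $\Theta\cdot R'\geq0$, and so $(K_U+\Xi)\cdot R'<0$. There are finitely many strata, and for each of them there are finitely many such rays $R'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The finite sequences of steps of a $D$-MMP starting from $X$ form a rooted tree. By Remark \ref{rem-steps} and Proposition \ref{prop-rays}, each vertex has finitely many successors. By Proposition \ref{prop-special}, there is no infinite branch. So the tree is finite by K\"onig's lemma. Proposition \ref{prop-rays} also shows that each model has only finitely many Mori fiber space structures.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-logbig}]
A nef $\Q$-divisor is NQC. Since $A|_{\widetilde V}$ is big, every stratum satisfies (a) for $s\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-one}]
Take $B=\Delta$ and $A=0$. In the first case, every stratum satisfies (a).

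In the second case, let $X\dashrightarrow X'$ be the given MMP. Let $\mu\colon W\to X$ and $q\colon W\to X'$ be the projections from its normalized graph. Then $\mu^*D=q^*D'+G$, where $D'$ is nef and log big and $G\geq0$. The morphisms $\mu$ and $q$ are isomorphisms at the generic point of the transform of each stratum, and $G$ contains none of these transforms. So (c) holds with $P=q^*D'+\mu^*H$ and $\delta=((q^*D')^{\dim V}\cdot V_W)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fano}]
For small $t>0$, the pair $(X,B+tG)$ is lc and has the same strata as $(X,B)$. Put $A=-(K_X+B)$. Then $tG=K_X+(B+tG)+A$, and Theorem \ref{thm-logbig} applies.
\end{proof}

\begin{rem}\label{rem-example}
Let $X\to\mathbb P^3$ be the blow-up of a line $\ell$, with exceptional divisor $E$, and let $V\subset E$ be a section over $\ell$. Take general sufficiently ample surfaces $H_1,H_2,H_3$ containing $V$, and put $B=\frac23(H_1+H_2+H_3)$. The blow-up of $V$ is a log resolution, so $(X,B)$ is lc and $V$ is its only lc center. The pullback $A$ of a plane is nef and log big. Its augmented base locus is $E$, which contains $V$. Thus every decomposition of $A$ into an ample and an effective divisor has $V$ in the effective part.
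\end{rem}

\section{Log big pairs}\label{sec5}

The idea is that a blow-up inside the reduced boundary creates log bigness, and one step of the MMP removes it again.

\begin{proof}[Proof of Theorem \ref{thm-sharp} {\rm(1)}]
Let $T$ be the blow-up of $\mathbb P^2$ at nine very general points. It contains infinitely many $(-1)$-curves. Let $H$ be very ample on $T$, and let
\[
\pi\colon X'=\mathbb P_T(\mathcal O_T\oplus\mathcal O_T(H))\to T .
\]
Let $S_0$ and $S_\infty$ be the disjoint sections with normal bundles $-H$ and $H$ respectively. The divisor $S_\infty$ is free and big. Let $A'$ be one half of a general member of $|2mS_\infty|$. Then $A'$ is disjoint from $S_0$, and
\[
K_{X'}+S_0+A'\sim_\Q\pi^*K_T+(m-1)S_\infty
\]
is big for $m\gg0$.

The face of $\NE(X')$ on which $S_\infty$ vanishes is $\NE(S_0)\simeq\NE(T)$. Hence each $(-1)$-curve $C\subset S_0$ spans an extremal ray of $\NE(X')$, and $C$ is the only curve in that ray. Since $(K_{X'}+S_0+A')\cdot C=-1$, we obtain infinitely many distinct flips of $(X',S_0+A')$.

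Choose a smooth ample curve $\Gamma\subset S_0$ such that $K_{S_0}+\frac12\Gamma$ is ample. Let $\mu\colon X\to X'$ be its blow-up, with exceptional divisor $E$. Let $S\simeq S_0$ be the strict transform of $S_0$, and put $A=\mu^*A'+\frac12E$. Then $(X,S+A)$ is log smooth and plt, and
\[
K_X+S+A=\mu^*(K_{X'}+S_0+A')+\tfrac12E .
\]
So $A$ and $K_X+S+A$ are big. Their restrictions to $S$ are $\frac12\Gamma$ and $K_{S}+\frac12\Gamma$, which are ample. Finally, $\mu$ is a step of a $(K_X+S+A)$-MMP, and it can be followed by any of the flips above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp} {\rm(2)}]
Let $(X,\Delta)$ be an $n$-dimensional projective lc pair with $K_X+\Delta$ big, and suppose that it has an infinite MMP. Take a log resolution $W\to X$, and let $\Gamma$ be the sum of the strict transform of $\Delta$ and the reduced exceptional divisor. Then $K_W+\Gamma$ is big. A suitable $(K_W+\Gamma)$-MMP over $X$ ends with a $\Q$-factorial dlt model of $(X,\Delta)$, and the infinite MMP lifts to that model \cite[Remark 6.1 (3)]{hh}. Hence $(W,\Gamma)$ has an infinite MMP.

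Let $S_1,\dots,S_r$ be the components of $\lfloor\Gamma\rfloor$. Choose a very ample divisor $H$ such that $K_W+\Gamma+\frac12H$ is ample. Put $(W_0,\Gamma_0)=(W,\Gamma)$. For $j=1,\dots,r$, let $H_j$ be a general member of the pullback of $|H|$ to $W_{j-1}$. Let $\mu_j\colon W_j\to W_{j-1}$ be the blow-up of the intersection of $H_j$ with the strict transform of $S_j$. By Bertini's theorem, this center is smooth, irreducible and transversal to the other components of $\Gamma_{j-1}$.

Let $F_j$ be the exceptional divisor, and put $\Gamma_j=\mu_{j*}^{-1}\Gamma_{j-1}+\frac12F_j$. Then $(W_j,\Gamma_j)$ is log smooth and
\[
K_{W_j}+\Gamma_j=\mu_j^*(K_{W_{j-1}}+\Gamma_{j-1})+\tfrac12F_j .
\]
Thus each $\mu_j$ is a step of a log MMP. It follows that $(W_r,\Gamma_r)$ has an infinite MMP and that $K_{W_r}+\Gamma_r$ is big.

Let $V$ be an lc center of $(W_r,\Gamma_r)$. It is the strict transform of an lc center of $(W,\Gamma)$, which lies in some $S_j$. None of the pullbacks of $F_1,\dots,F_r$ contains $V$, and the pullback of $F_j$ restricts to a member of $|H|_V|$. Therefore
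\[
(K_{W_r}+\Gamma_r)|_V\sim_\R(K_W+\Gamma+\tfrac12H)|_V+(\text{an effective divisor}),
\]
which is big. So $K_{W_r}+\Gamma_r$ is log big, which contradicts the assumption.
\end{proof}

\end{document}
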